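\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Disc}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Hm}{\mathcal H^1}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nsym}{\nabla_{\mathrm{sym}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcoth}{arcoth}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
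\parskip\medskipamount

\title{Universal sintering times for planar Stokes drops\\ of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar viscous drop in vacuum that moves by quasi-steady Stokes flow under surface tension. The drop has area $\pi R^2$ and viscosity $\vartheta$. Its shape and the number of its holes are arbitrary.

We bound all degeneracies of the flow in terms of $\vartheta R$ alone, for every piecewise smooth continuation through coalescence, pore closure or break-up. Holes are present for a total time of at most $2\vartheta R$, and this is sharp. After time $5\vartheta R$ no degeneracy occurs, all geometric quantities obey universal bounds, and the drop converges exponentially to a disc. Every smooth drop admits such a continuation with finitely many arbitrarily small surgeries.

The proofs rest on three properties of the viscous dissipation: a Gauss--Bonnet identity, a Li--Yau type inequality and a monotonicity formula.
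\end{abstract}

\section{Introduction}

A viscous body that is left to its surface tension becomes compact and round. Necks thicken, cracks close and pores disappear. This process is called viscous sintering, and its theory goes back to Frenkel \cite{Frenkel} and to Mackenzie and Shuttleworth \cite{MS}. Its most basic feature is that the topology of the body changes.

The rigorous theory mostly concerns regimes in which this does not happen. Solutions exist for short times, and for all times if the drop is close to a ball, see \cite{Prokert,GP,Solonnikov,FR,EP} and, for a fluid layer, \cite{MP}. In the plane there are also many exact solutions, found by Hopper \cite{Hopper} and Richardson \cite{Richardson}, and for drops with holes by Crowdy and Tanveer \cite{CT}. Crowdy \cite{Crowdy03} observed in such solutions that the time a pore needs to close depends only weakly on its shape.

The closest work to ours is that of Kampschulte, Niinikoski and Schwarzacher \cite{KNS}. For planar drops of any topology they prove intrinsic curvature estimates, valid on a short time interval that is determined by the initial geometry. They point out that a collapsing annulus rules out global estimates of this kind, and they raise the problem of quantifying the appearance of degeneracies. Here we give such a quantification. It is global in time and uses no information on the initial drop except its area.

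{\bf The setting:} A \emph{drop} is a bounded, connected, open set $\Omega\subset\R^2$ with smooth boundary. We write $\nu$ for its outer normal, $\kappa$ for the curvature and $V$ for the normal velocity. The equations are
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\vartheta\Delta u-\nabla p&=0,\qquad \diver u=0 &&\text{in }\Omega_t,\\
[pI-2\vartheta\nsym u]\nu&=\kappa\nu,\qquad V=\langle u,\nu\rangle &&\text{on }\pa\Omega_t .
\end{aligned}\right.
\end{equation}
Every drop is the initial value of a unique maximal smooth solution. If its lifespan is finite, we say that it \emph{degenerates}. Let $P(\Omega)$ be the perimeter and $h(\Omega)$ the number of holes. The \emph{isoperimetric deficit} and the \emph{dissipation} are
\[
\delta(\Omega)=P(\Omega)-2\sqrt{\pi|\Omega|},\qquad
\D(\Omega)=2\vartheta^2\int_\Omega|\nsym u|^2\dd x .
\]
The number $\D(\Omega)$ is independent of $\vartheta$ and invariant under dilations. As in \cite{KNS}, we measure degeneracy by $r_t$, the largest radius for which $\Omega_t$ satisfies the uniform ball condition (UBC).

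We do not fix a rule for passing a degeneracy. A \emph{continued flow} is any family of drops that solves \eqref{eq:main} on an open set of times of full measure, whose deficit does not increase, and that is interrupted only if it would otherwise degenerate (Definition~\ref{def:cont}). Our main result covers all of them.

\begin{thm}\label{thm:main}
Let $(\Omega_t)$ be a continued flow on $(0,S)$ with $|\Omega_t|\le\pi R^2$.
\begin{itemize}
\item[(i)] At every regular time, $\delta(\Omega_t)\le 2\pi R\big(\coth\frac{t}{2\vartheta R}-1\big)$.
\item[(ii)] The set of times at which $\Omega_t$ has a hole has measure at most $2\vartheta R$, and the constant $2$ is optimal. For $m\ge2$, the set of times with at least $m$ holes has measure at most $\pi\vartheta R/\sqrt{m-1}$.
\item[(iii)] Let $S=\infty$. Then there is $t_0<4.8\,\vartheta R$ such that on $[t_0,\infty)$ the flow is a single smooth, simply connected solution. It converges exponentially in every $C^k$ to a disc of radius $R_\infty\le R$. With universal constants $c,C_k>0$,
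\begin{equation}\label{eq:universal}
r_t\ge cR_\infty,\qquad |\pa_\tau^k\kappa|\le C_kR_\infty^{-k-1}\qquad\text{for all }t\ge5\vartheta R,\ k\ge0 .
\end{equation}
\end{itemize}
\end{thm}

For classical solutions we obtain the following. In particular, the annulus of \cite{KNS} lives longest among all drops with holes of the same area and perimeter.

\begin{cor}\label{cor:classical}
Let $\Omega_0$ be a drop with area $\pi R^2$, perimeter $P_0$ and lifespan $T$. Either $T<4.8\,\vartheta R$, or $T=\infty$ and the solution converges exponentially to a disc. If $\Omega_0$ has a hole, then
\begin{equation}\label{eq:sharp}
T\le2\vartheta R\Big(1-\frac{2\pi R}{P_0}\Big),
\end{equation}
with equality for every concentric annulus.
\end{cor}

Continuations exist from every drop, up to an error that is as small as we like. A \emph{surgery} replaces a drop by finitely many drops, which are then followed separately. Let $\varrho_\eps$ be a standard even mollifier.

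\begin{thm}\label{thm:surgery}
Let $\Omega_0$ be a drop with area $\pi R^2$ and let $\eps>0$. There is a flow with surgery, starting from $\Omega_0$ and defined for all times, with the following properties.
\begin{itemize}
\item[(i)] There are finitely many surgeries, all before time $5\vartheta R$. Each takes place less than time $\eps$ before the drop concerned would degenerate.
\item[(ii)] If the $j$-th surgery replaces $U_j$ by the components of $E_j$, then $P(E_j)\le P(U_j)$, and
\[
\sum_j\|\varrho_\eps*(\chi_{E_j}-\chi_{U_j})\|_{L^1(\R^2)}\le\eps .
\]
\item[(iii)] Every line of descent is a continued flow with area at most $\pi(R+\eps)^2$. The finitely many final drops converge exponentially to discs, whose total area differs from $\pi R^2$ by at most $\eps$.
\end{itemize}
\end{thm}

The estimates in \cite{KNS} close at the level of $\|\pa_\tau\kappa\|_{L^2}$. We work instead with the scale invariant quantity $\D$, which controls the regularity of the flow without any assumption on the curvature.

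\begin{thm}\label{thm:threshold}
Let $(\Omega_t)_{t\in[0,T)}$ be a maximal solution with area $\pi R^2$.
\begin{itemize}
\item[(i)] If $T<\infty$, then $\liminf_{t\to T}\D(\Omega_t)\ge\pi$. The constant $\pi$ is optimal.
\item[(ii)] If $\D(\Omega_0)\le3/10$, then $\Omega_0$ is simply connected, $\D(\Omega_t)$ is non-increasing and $T=\infty$. The solution converges exponentially in every $C^k$ to a disc, and the bounds in \eqref{eq:universal} hold with $R_\infty=R$ for all $t\ge\vartheta R/5$.
\end{itemize}
\end{thm}

The starting point is the identity
\[
\D(\Omega)=\vartheta\Big(-\frac{\mathrm d}{\mathrm dt}P\Big)=\int_\Omega p^2\dd x+\pi\,(h(\Omega)-1),
\]
which turns the energy balance into a Riccati inequality for the perimeter. That inequality forces $\D$ below $3/10$ within a universal time. From then on a monotonicity formula keeps $\D$ small, and an inversion argument shows that the boundary can neither touch itself nor form a cusp.

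Several tools are borrowed. The determinant of a plane equilibrium stress is a well-known null Lagrangian in elasticity, see for instance \cite{CLM}. The subharmonic function in Lemma~\ref{lem:M} is due to Miranda \cite{Miranda}. The inversion argument is modelled on the Li--Yau inequality for the Willmore energy \cite{LY}. The conservation law \eqref{eq:Hopper} is a form of Hopper's equation \cite{Hopper}, see also \cite{CHK,Crowdy99}.

The results have the following limits. The bounds on the times are uniform in $\eps$, but we do not prove that the flows of Theorem~\ref{thm:surgery} converge to an exact weak solution as $\eps\to0$. Fragments do not interact in that theorem. The constants $4.8$ and $3/10$ are not claimed to be optimal. The question from \cite{KNS} whether a planar \emph{two-phase} flow can degenerate is not settled here.

Section~\ref{sec:prelim} fixes the notation and introduces the stress potential. Section~\ref{sec:sol} defines continued flows and proves the Riccati estimates. Section~\ref{sec:diss} contains the inversion inequality and the monotonicity formula. In Section~\ref{sec:reg} we derive uniform regularity and prove Theorems~\ref{thm:main} and~\ref{thm:threshold}. Section~\ref{sec:surgery} constructs the flow with surgery.

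\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

By rescaling time and velocity we assume from now on that $\vartheta=1$. Let $J$ be the rotation by $\pi/2$ and let $\tau=J\nu$. Then
\[
\pa_\tau\nu=\kappa\tau,\qquad\pa_\tau\tau=-\kappa\nu,\qquad\int_{\pa\Omega}\kappa\dd\Hm=2\pi(1-h(\Omega)).
\]
We identify $\R^2$ with $\C$. We write $\pa,\db$ for the Wirtinger derivatives and $\Disc$ for the unit disc. Drops \emph{converge smoothly} if their boundaries are normal graphs over the boundary of a limit drop, with heights tending to zero in every $C^k$.

We put $e=\nsym u$ and $\sigma=2e-pI$, and we write $\nabla u=e+\omega J$. The Stokes problem in \eqref{eq:main} reads $\diver\sigma=0$ in $\Omega$ and $\sigma\nu=\pa_\tau\tau$ on $\pa\Omega$. Hence
\begin{equation}\label{eq:weak}
\int_\Omega\sigma:\nabla w\dd x=-\int_{\pa\Omega}\langle\tau,\pa_\tau w\rangle\dd\Hm\qquad\text{for all }w\in C^\infty(\overline\Omega;\R^2).
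\end{equation}
The pair $(u,p)$ is smooth up to the boundary and $p$ is harmonic. As in \cite{KNS}, we fix the free rigid motion by requiring $\int_\Omega u\dd x=0$ and $\int_\Omega\omega\dd x=0$. Taking $w=u$ gives
\begin{equation}\label{eq:energy}
\D(\Omega_t)=-\int_{\pa\Omega_t}\langle\tau,\pa_\tau u\rangle\dd\Hm=-\frac{\mathrm d}{\mathrm dt}P(\Omega_t).
\end{equation}

A \emph{solution} is a smooth family of drops that satisfies \eqref{eq:main} with this normalisation. Its area, barycentre and number of holes are constant. We use the standard local theory \cite{GP,Solonnikov,EP} in the following form. The appendix recalls the argument, in which the topology plays no role.

\begin{prop}\label{prop:local}
Every drop $\Omega$ is the initial value of a unique maximal solution, with lifespan $T(\Omega)\in(0,\infty]$. If $\Omega_n\to\Omega$ smoothly, then $\liminf_nT(\Omega_n)>0$.
\end{prop}

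\subsection{The stress potential}

\begin{lemma}\label{lem:N}
For every drop there is $N\in C^\infty(\overline\Omega;\R^2)$ with $\nabla N=pI+2e$. On each component $\Gamma_j$ of $\pa\Omega$ we have $N=\nu+a_j$ with a constant vector $a_j$.
\end{lemma}

\begin{proof}
We have
\[
pI+2e=J\sigma J=\begin{pmatrix}-\sigma_{22}&\sigma_{12}\\ \sigma_{12}&-\sigma_{11}\end{pmatrix}.
\]
The rows of this matrix are curl free because $\diver\sigma=0$. On the boundary $J\sigma J\tau=-J\sigma\nu=\kappa\tau=\pa_\tau\nu$. So the periods along all $\Gamma_j$ vanish, a single-valued potential $N$ exists, and $\pa_\tau(N-\nu)=0$.
\end{proof}

In complex notation $\pa N=p$. We set $q=\db N$, so that $2e\xi=q\bar\xi$ for $\xi\in\C$. Then
\begin{equation}\label{eq:q}
\pa q=\db p,\qquad \pa u=i\omega,\qquad \db u=\frac q2,\qquad \D=\int_\Omega|q|^2\dd x .
\end{equation}
It follows that
\begin{equation}\label{eq:v}
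v:=u-\frac N2\quad\text{is holomorphic, with }v'=-\frac p2+i\omega .
\end{equation}

If $\Omega$ is simply connected, we normalise $N=\nu$ on $\pa\Omega$. Since $\nabla N$ is symmetric, $N$ is a gradient. Its potential is the \emph{Airy function} $A$, which satisfies
\begin{equation}\label{eq:A}
N=-2\db A,\quad-\Delta A=2p\quad\text{in }\Omega,\qquad A=0,\quad\pa_\nu A=-1\quad\text{on }\pa\Omega .
\end{equation}

\subsection{Conformal maps and boundary energy}

Conformal maps $f:\Disc\to\Omega$ onto a simply connected drop are smooth up to the boundary, with $f'\neq0$ there. We use this fact and the Koebe distortion estimates as stated in \cite{Pommerenke}.

For a bounded function $\phi$ on $\pa\Disc$ with Fourier coefficients $\hat\phi_k$ we put
\[
\E(\phi)=\pi\sum_{k<0}|k||\hat\phi_k|^2 .
\]
By Fatou's lemma, $\E$ is lower semicontinuous under bounded almost everywhere convergence. If $\Phi$ is Lipschitz on $\overline\Disc$ with boundary values $\phi$, then
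\begin{equation}\label{eq:ext}
\E(\phi)\le\int_\Disc|\db\Phi|^2\dd x .
\end{equation}
Indeed, $|\db\Phi|^2=\frac14|\nabla\Phi|^2-\frac12\det\nabla\Phi$ and the integral of the determinant depends only on $\phi$. So the right side is smallest for the harmonic extension, where it equals $\E(\phi)$.

If $\phi$ is smooth and $|\phi|=1$, then $\deg\phi=\sum_kk|\hat\phi_k|^2$. Hence
\begin{equation}\label{eq:deg}
\E(\phi)\ge-\pi\deg\phi,\qquad\sum_k|k||\hat\phi_k|^2=\deg\phi+\frac2\pi\E(\phi).
\end{equation}

\section{Concept of solution}\label{sec:sol}

\subsection{Continued flows}

\begin{defi}[Continued flow]\label{def:cont}
Let $S\in(0,\infty]$. A continued flow on $(0,S)$ is a family of drops $(\Omega_t)_{t\in\Reg}$, where the set $\Reg\subset(0,S)$ of \emph{regular times} is open and has full measure, such that
\begin{itemize}
\item[(a)] the family is a solution on each component of $\Reg$;
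\item[(b)] $t\mapsto\delta(\Omega_t)$ is non-increasing on $\Reg$;
\item[(c)] if $t\in\Reg$ and $T(\Omega_t)=\infty$, then $(t,S)\subset\Reg$.
\end{itemize}
\end{defi}

No initial value is required, so the flow may start from a rough set such as a packing of touching discs. Condition (b) holds if the area is conserved and the perimeter does not increase, as in coalescence and pore closure. It also holds if the drop breaks up and one follows one of the fragments. Indeed, if $G$ is a component of a smooth bounded set $E$, then
\begin{equation}\label{eq:frag}
\delta(G)\le\delta(E),
\end{equation}
because the square root is subadditive and all deficits are non-negative.

\subsection{Gradient flow estimates}

\begin{prop}[Gauss--Bonnet identity]\label{prop:GB}
Every drop satisfies $\int_\Omega p\dd x=P(\Omega)/2$ and
\begin{equation}\label{eq:GB}
\D(\Omega)=\int_\Omega p^2\dd x+\pi(h(\Omega)-1)\ \ge\ \frac{P(\Omega)^2}{4|\Omega|}+\pi(h(\Omega)-1).
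\end{equation}
In particular, a drop with $\D(\Omega)\le\pi$ is simply connected.
\end{prop}

\begin{proof}
We have $\diver N=2p$ and $\det\nabla N=p^2-|q|^2$. Both $\nu$ and $\pa_\tau\nu$ have integral zero over each $\Gamma_j$. Therefore Lemma~\ref{lem:N} gives
\[
2\int_\Omega p\dd x=\sum_j\int_{\Gamma_j}\langle\nu+a_j,\nu\rangle\dd\Hm=P(\Omega)
\]
and
\[
\int_\Omega p^2-|q|^2\dd x=\frac12\sum_j\int_{\Gamma_j}\det(\nu+a_j,\pa_\tau\nu)\dd\Hm=\frac12\int_{\pa\Omega}\kappa\dd\Hm=\pi(1-h(\Omega)).
\]
The inequality in \eqref{eq:GB} is Cauchy--Schwarz. The last claim follows from the isoperimetric inequality, which is strict for drops with holes.
\end{proof}

\begin{lemma}[Riccati estimates]\label{lem:riccati}
Let $(\Omega_t)$ be a continued flow on $(0,S)$ with $|\Omega_t|\le\pi R^2$. Put $y(t)=1+\delta(\Omega_t)/(2\pi R)$ and $y_0=\sup y\in[1,\infty]$. Then for all $t\in\Reg$ and $m\ge1$
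\begin{align}
y(t)&\le\coth\frac t{2R},\label{eq:coth}\\
|\{s\in\Reg:h(\Omega_s)\ge m\}|&\le2R\int_1^{y_0}\frac{\dd y}{y^2+m-1},\label{eq:holes}\\
|\{s\in\Reg:\D(\Omega_s)>3/10\}|&<4.8\,R.\label{eq:budget}
\end{align}
\end{lemma}

\begin{proof}
Write $|\Omega_t|=\pi R_t^2$. Since $R_t\le R$, we have
\[
\frac{P(\Omega_t)^2}{4|\Omega_t|}=\pi\Big(1+\frac{\delta(\Omega_t)}{2\pi R_t}\Big)^2\ge\pi y^2 .
\]
So \eqref{eq:energy} and \eqref{eq:GB} give on $\Reg$
\[
-2\pi R\,y'=\D\ge\pi(y^2+h-1).
\]
The function $y$ is monotone, so different components of $\Reg$ are mapped to intervals with disjoint interiors. Changing variables on each of them, we obtain
\begin{equation}\label{eq:cov}
\int_{\Reg\cap(0,t)}\theta(y)\,\D\dd s\le2\pi R\int_{y(t)}^{y_0}\theta(y)\dd y
\end{equation}
for every $t\in\Reg$ and every continuous $\theta\ge0$ on $[y(t),\infty)$.

If $y(t)>1$, the choice $\theta=1/(y^2-1)$ gives $t\le2R\arcoth y(t)$. This proves \eqref{eq:coth}. The choice $\theta=1/(y^2+m-1)$ proves \eqref{eq:holes}.

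Finally let $\beta=3/(10\pi)$ and $\theta=1/\max\{y^2-1,\beta\}$. Then $\theta(y)\D\ge\pi$ whenever $\D>3/10$. With $y_*=\sqrt{1+\beta}>1.046$, the measure in \eqref{eq:budget} is therefore at most
\[
2R\int_1^\infty\theta\dd y=R\Big(\frac2{y_*+1}+\log\frac{y_*+1}{y_*-1}\Big)<R\,(0.98+\log45)<4.8\,R.\qedhere
\]
\end{proof}

\subsection{The extremal example}

\begin{exam}[Annulus]\label{ex:annulus}
Let $\Omega_t=B_L\setminus\overline{B_l}$ and $R^2=L^2-l^2$. By \cite[Example 3.7]{KNS}, the pressure is the constant $1/(L-l)$ and the width $L-l$ grows at rate $1/2$. The hole closes when the width reaches $R$. With the initial radii and $P_0=2\pi(L+l)$, the lifespan is
\[
T=2\big(R-(L-l)\big)=2R\Big(1-\frac{2\pi R}{P_0}\Big).
\]
So equality holds in \eqref{eq:sharp}, and $T/R\to2$ for thin annuli. Moreover $\D=\pi(L+l)/(L-l)\to\pi$ as the hole closes. This proves all optimality statements of the introduction.
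\end{exam}

\section{Dissipation estimates}\label{sec:diss}

In this section all drops are simply connected.

\subsection{Inversion}

\begin{lemma}\label{lem:inv}
Let $f:\Disc\to\Omega$ be conformal. Then $\E(\nu\circ f)\le\D(\Omega)$. If either $z_0\notin\overline\Omega$, or $z_0\in\Omega$ and $A(z_0)=0$, then also
\begin{equation}\label{eq:inv}
\E\Big((\nu\circ f)\,\frac{\overline{f-z_0}}{f-z_0}\Big)\le\D(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int|\db\Phi|^2$ is conformally invariant. So the first claim is \eqref{eq:ext} for $\Phi=N\circ f$. For the second claim let $w=z-z_0$ and
\[
N^*=\frac{\bar wN+2A}{w}.
\]
By \eqref{eq:A} we have $\db N^*=q\,\bar w/w$ in $\Omega\setminus\{z_0\}$, and $N^*=\nu\,\bar w/w$ on $\pa\Omega$. If $z_0\in\Omega$ and $A(z_0)=0$, the numerator equals $2\pa A(z_0)w$ plus a smooth function that vanishes to second order at $z_0$. So $N^*$ is Lipschitz in both cases, and we apply \eqref{eq:ext} to $N^*\circ f$.
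\end{proof}

\begin{cor}\label{cor:A}
If $\D(\Omega)<\pi$, then $A>0$ in $\Omega$.
\end{cor}

\begin{proof}
If $A(z_0)=0$ for some $z_0\in\Omega$, the function in \eqref{eq:inv} has degree $1-2=-1$, and \eqref{eq:deg} gives $\D\ge\pi$. So $A$ has no zero in $\Omega$. It is positive near $\pa\Omega$ by \eqref{eq:A}.
\end{proof}

\subsection{A pointwise bound}

\begin{lemma}\label{lem:M}
The function $M=|N|^2+2Ap$ satisfies $M=1$ on $\pa\Omega$ and
\begin{equation}\label{eq:M}
\pa M=N\bar q+2A\,\pa p,\qquad\db\pa M=|q|^2,\qquad M\ge1-\frac{33}{20}\D(\Omega)\qquad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\pa N=p$, $\pa\bar N=\bar q$ and $2\pa A=-\bar N$. The second follows from the first, since $\db\bar q=\pa p$, $2\db A=-N$ and $\db\pa p=0$.

For the inequality we first bound $q$. Let $x\in\Omega$ and $d=\dist(x,\pa\Omega)$. Since $\db^2\bar q=0$, we have $\bar q=g_0+\overline{(z-x)}\,g_1$ with holomorphic $g_0,g_1$. The mean of $q$ over $\pa B_r(x)$ is thus an affine function of $r^2$. It follows that
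\[
q(x)=\int_{B_d(x)}K q\dd z,\qquad K(z)=\frac1{\pi d^2}\Big(4-\frac{6|z-x|^2}{d^2}\Big),\qquad\int_{B_d(x)}K^2\dd z=\frac4{\pi d^2}.
\]
Hence $|q(x)|^2\le4\D/(\pi d^2)$.

Now fix $x_0\in\Omega$ and a conformal map $f:\Disc\to\Omega$ with $f(0)=x_0$. Koebe's theorem gives $\dist(f(\zeta),\pa\Omega)\ge\frac14(1-|\zeta|^2)|f'(\zeta)|$. Therefore
\[
\mu(r):=\int_{f(B_r)}|q|^2\dd x\le\D\min\Big\{1,\frac{64r^2}{1-r^2}\Big\}.
\]
We insert $\Delta M=4|q|^2$ into Green's representation formula and split the resulting integral at $r^2=1/65$:
\[
1-M(x_0)=\frac2\pi\int_\Omega|q|^2\log\frac1{|f^{-1}|}\dd x=\frac2\pi\int_0^1\frac{\mu(r)}r\dd r
\le\frac{2\D}\pi\Big(32\log\frac{65}{64}+\frac12\log65\Big).
\]
The right side is at most $\frac{1+\log65}{\pi}\D$, and $\frac{1+\log65}{\pi}<1.65$.
\end{proof}

\subsection{The monotonicity formula}

\begin{lemma}\label{lem:bochner}
Every simply connected solution satisfies
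\begin{equation}\label{eq:bochner}
\frac{\mathrm d}{\mathrm dt}\D(\Omega_t)=-\int_{\Omega_t}A|\nabla p|^2+p|q|^2\dd x .
\end{equation}
\end{lemma}

\begin{proof}
A dot denotes the material derivative $\pa_t+\langle u,\nabla\rangle$. We have $(\nabla u)^{\boldsymbol\cdot}=\nabla\dot u-(\nabla u)^2$. Since $\nabla u$ is a trace-free $2\times2$ matrix, $(\nabla u)^2=-(\det\nabla u)I$. Consequently
\[
\diver\dot u=-2\det\nabla u,\qquad\D'=4\int_{\Omega_t}e:\nabla\dot u\dd x .
\]

We compute $\D'$ a second time from the boundary integral in \eqref{eq:energy}, using a material parametrisation. The boundary condition gives $\langle e\tau,\nu\rangle=0$. So $\langle\pa_\tau u,\nu\rangle=-\omega$ and $\dot\tau=-\omega\nu$. Together with \eqref{eq:weak} for $w=\dot u$ we get
\[
\D'=-\int_{\pa\Omega_t}\langle\tau,\pa_\tau\dot u\rangle+\omega^2\dd\Hm
=\frac{\D'}2+2\int_{\Omega_t}p\det\nabla u\dd x-\int_{\pa\Omega_t}\omega^2\dd\Hm .
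\]
By \eqref{eq:q} we have $\det\nabla u=\omega^2-|q|^2/4$. Thus
\[
\D'=-2\Big(\int_{\pa\Omega_t}\omega^2\dd\Hm-2\int_{\Omega_t}p\,\omega^2\dd x\Big)-\int_{\Omega_t}p|q|^2\dd x .
\]
By Green's formula and \eqref{eq:A}, the bracket equals $\int_{\Omega_t}A\,\Delta(\omega^2)\dd x$. Finally \eqref{eq:v} gives $\Delta(\omega^2)=2|\nabla\omega|^2=|\nabla p|^2/2$.
\end{proof}

The pressure has no sign in general, so the second term in \eqref{eq:bochner} is a real obstacle. It can be rewritten exactly in terms of squares.

\begin{thm}\label{thm:mono}
At every time at which $M>0$ in $\Omega_t$,
\begin{equation}\label{eq:mono}
\frac{\mathrm d}{\mathrm dt}\D(\Omega_t)=-\int_{\Omega_t}A\Big[\Big(1-\frac1{2M}\Big)|\nabla p|^2+\frac2{M^2}\,|pq-N\db p|^2\Big]\dd x .
\end{equation}
In particular $\D'\le0$ whenever $\D<10/33$.
\end{thm}

\begin{proof}
The function $M-1-\log M$ vanishes on $\pa\Omega_t$ together with its gradient. So its Laplacian is orthogonal to the harmonic function $p$. With \eqref{eq:M} this means
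\[
\int_{\Omega_t}p|q|^2\dd x=\int_{\Omega_t}p\,\db\pa\log M\dd x=\int_{\Omega_t}\frac{p\,(M|q|^2-|\pa M|^2)}{M^2}\dd x .
\]
We expand the numerator and use $2Ap=M-|N|^2$:
\begin{align*}
p\,(M|q|^2-|\pa M|^2)&=2A\big[p^2|q|^2-2\Real(p\bar q\,N\db p)-2Ap\,|\pa p|^2\big]\\
&=2A\big[|pq-N\db p|^2-M|\pa p|^2\big].
\end{align*}
Since $|\pa p|^2=|\nabla p|^2/4$, inserting this into \eqref{eq:bochner} gives \eqref{eq:mono}. If $\D<10/33$, then $A>0$ by Corollary~\ref{cor:A} and $M>1/2$ by Lemma~\ref{lem:M}. So the integrand in \eqref{eq:mono} is non-negative.
\end{proof}

\section{Uniform regularity}\label{sec:reg}

We now turn a bound on $\D$ into control of all derivatives and of the UBC radius. There are two steps. After a positive time the conformal map of a simply connected solution is uniformly analytic, whatever the shape. The condition $\D<\pi$ then excludes the two ways in which analytic curves can degenerate.

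\subsection{Analyticity of the conformal map}

\begin{lemma}\label{lem:analytic}
For $L,\lambda>0$ there are $r_1>1$ and $c_1,C_1>0$ with the following property. Let $(\Omega_s)_{s\in[0,t]}$ be a simply connected solution with area $\pi$, $P(\Omega_0)\le L$ and $t\ge\lambda$. Then there is a conformal map $f:\Disc\to\Omega_t$ such that $F=f-f(0)$ extends holomorphically to $B_{r_1}$, with $|F|\le C_1$ there and $|F'(0)|\ge c_1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Hopper's conservation law.} Let $\Psi_{s,s'}$ be the flow, from time $s$ to time $s'$, of the holomorphic field $v$ in \eqref{eq:v}. On the boundary $\langle v-u,\nu\rangle=-1/2$. So for $s<s'$ the map $\Psi_{s,s'}$ is a smooth embedding of $\overline{\Omega_s}$ into $\Omega_{s'}$, holomorphic in the interior.

Let $g\in C^\infty(\overline{\Omega_t})$ be holomorphic and put $g_s=g\circ\Psi_{s,t}$. Then $\pa_sg_s+vg_s'=0$. By \eqref{eq:A},
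\[
\frac{\mathrm d}{\mathrm ds}\int_{\Omega_s}g_s\dd x=\int_{\Omega_s}(u-v)g_s'\dd x=-\int_{\Omega_s}\db(Ag_s')\dd x=0 .
\]
Therefore
\begin{equation}\label{eq:Hopper}
\int_{\Omega_t}g\dd x=\int_{\Omega_0}g\circ\Psi_{0,t}\dd x .
\end{equation}

\textbf{Step 2: The image of the initial drop lies deep inside.} For $s>0$ let $K_s=\Psi_{0,s}(\overline{\Omega_0})$. Let $w$ be harmonic in the ring $U_s=\Omega_s\setminus K_s$, with $w=1$ on $\pa K_s$ and $w=0$ on $\pa\Omega_s$. Its capacity is
\[
c(s)=\int_{U_s}|\nabla w|^2\dd x=\int_{\pa\Omega_s}|\nabla w|\dd\Hm .
\]
The outward normal velocity of $U_s$ is $\langle v,\nu\rangle$ on $\pa K_s$ and $\langle v,\nu\rangle+1/2$ on $\pa\Omega_s$. Cauchy's theorem for the holomorphic function $v(\pa w)^2$ gives $\int_{\pa U_s}\langle v,\nu\rangle|\nabla w|^2\dd\Hm=0$. So Hadamard's variational formula yields
\[
c'(s)=-\frac12\int_{\pa\Omega_s}|\nabla w|^2\dd\Hm\le-\frac{c(s)^2}{2L}.
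\]
Hence the ring $U_t$ has modulus $2\pi/c(t)\ge\pi\lambda/L$.

Choose $f$ with $f(0)\in K_t$. By Gr\"otzsch's theorem \cite[Chapter II]{LV}, a ring that separates $0$ and a point $\zeta$ from $\pa\Disc$ has modulus at most that of $\Disc\setminus[0,|\zeta|]$. The latter tends to zero as $|\zeta|\to1$. Thus
\begin{equation}\label{eq:rho}
|f^{-1}|\le\rho\quad\text{on }K_t,\qquad\text{for some }\rho=\rho(L,\lambda)\in(0,1).
\end{equation}

\textbf{Step 3: The lower bound for $F'(0)$.} Let $b\notin\overline{\Omega_t}$. We apply \eqref{eq:Hopper} to a branch of $\log(z-b)$ and use rearrangement:
\[
\pi\log\max_{K_t}|z-b|\ge\int_{\Omega_t}\log|z-b|\dd x\ge\int_\Disc\log|z|\dd x=-\frac\pi2 .
\]
By continuity, $\max_{K_t}|z-b|\ge e^{-1/2}$ also for the point $b\in\pa\Omega_t$ nearest to $f(0)$. The Schwarz lemma gives $|b-f(0)|\le|F'(0)|$. Koebe's growth estimate and \eqref{eq:rho} give $|z-f(0)|\le|F'(0)|\rho/(1-\rho)^2$ on $K_t$. Hence $|F'(0)|\ge e^{-1/2}(1-\rho)^2$.

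\textbf{Step 4: The extension.} Consider $W=F'\bar F$ on $\pa\Disc$. All its Fourier coefficients satisfy $|\hat W_k|\le L^2$. For $k\ge0$, Stokes' theorem gives
\[
\pi\hat W_{-k-1}=\int_\Disc\zeta^k|F'|^2\dd x=\int_{\Omega_t}(f^{-1})^k\dd x .
\]
So $|\hat W_{-k-1}|\le\rho^k$ by \eqref{eq:Hopper} and \eqref{eq:rho}. Hence $W(\zeta)=\sum_k\hat W_k\zeta^k$ is holomorphic in $\rho<|\zeta|<1$ and continuous up to $\pa\Disc$, where $W/F'=\bar F$. The formula
\[
F(\zeta)=\overline{(W/F')(1/\bar\zeta)},\qquad1\le|\zeta|<1/\rho,
\]
therefore extends $F$ holomorphically. Let $1/r_1=(1+\rho)/2$. On the circle $|\zeta|=1/r_1$, the coefficient bounds control $|W|$ from above, and Step 3 with Koebe's distortion estimate controls $|F'|$ from below. The maximum principle gives the bound on $B_{r_1}$.
\end{proof}

\subsection{Control of the UBC radius}

\begin{prop}\label{prop:compact}
Let $L,\lambda>0$ and $d<\pi$. Let $\Omega_n$ be the final drops of solutions as in Lemma~\ref{lem:analytic}, and assume $\D(\Omega_n)\le d$. Then, after translations, a subsequence converges smoothly to a drop.
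\end{prop}

\begin{proof}
We translate so that $\Omega_n=F_n(\Disc)$ with $F_n$ from Lemma~\ref{lem:analytic}. Along a subsequence $F_n\to F$ uniformly near $\overline\Disc$. The limit is not constant, so it is injective in $\Disc$. It suffices to prove that $F'\ne0$ on $\pa\Disc$ and that $F$ is injective on $\overline\Disc$.

\textbf{Step 1: No cusps.} The normals $\phi_n=\zeta F_n'/|F_n'|$ have degree $1$. By Lemma~\ref{lem:inv} and \eqref{eq:deg} they are bounded in $H^{1/2}(\pa\Disc)$. So their almost everywhere limit $\zeta F'/|F'|$ belongs to $H^{1/2}(\pa\Disc)$. A zero of $F'$ on $\pa\Disc$ would be simple, since $F$ is injective in $\Disc$. Then $F'/|F'|$ would have a jump, which is impossible in $H^{1/2}$. Hence $F'\neq0$ on $\overline\Disc$.

\textbf{Step 2: No self-contact.} Let $z_0\in F(\pa\Disc)$. Since $F$ is open and injective in $\Disc$, we have $z_0\notin F(\Disc)$. So
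\[
F-z_0=H\prod_{j=1}^m(\zeta-\zeta_j)
\]
with distinct $\zeta_j\in\pa\Disc$ and a holomorphic $H$ without zeros on $\overline\Disc$. Choose $z_n\notin\overline{\Omega_n}$ with $z_n\to z_0$. On $\pa\Disc$ we have $\overline{(\zeta-\zeta_j)}/(\zeta-\zeta_j)=-1/(\zeta\zeta_j)$. Therefore
\[
\phi_n\,\frac{\overline{F_n-z_n}}{F_n-z_n}\longrightarrow\phi:=\frac{\zeta F'}{|F'|}\,\frac{\bar H}H\,\prod_{j=1}^m\frac{-1}{\zeta\zeta_j}
\]
boundedly and almost everywhere. The function $\phi$ is smooth and has degree $1-m$. By \eqref{eq:deg}, lower semicontinuity and \eqref{eq:inv},
\[
\pi(m-1)\le\E(\phi)\le d<\pi .
\]
Hence $m=1$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By scaling we assume $R=1$.

(i) Suppose that $T<\infty$ and $\D(\Omega_{t_n})\le d<\pi$ for some $t_n\to T$. The solution is simply connected by Proposition~\ref{prop:GB}. By Propositions~\ref{prop:compact} and~\ref{prop:local}, the lifespans $T(\Omega_{t_n})=T-t_n$ are bounded below along a subsequence. This is a contradiction. Optimality was shown in Example~\ref{ex:annulus}.

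(ii) By \eqref{eq:GB}, the drop $\Omega_0$ is simply connected and $P(\Omega_0)\le7$. Since $3/10<10/33$, Theorem~\ref{thm:mono} shows that $\D$ is non-increasing. So $T=\infty$ by (i).

Consider the set of all drops $\Omega_t$ with $t\ge1/5$, taken over all solutions of area $\pi$ with $\D(\Omega_0)\le3/10$. By Proposition~\ref{prop:compact} this set is precompact for smooth convergence, up to translations. This gives the universal bounds \eqref{eq:universal}.

By \eqref{eq:coth} we have $\delta(\Omega_t)\le Ce^{-t}$ for $t\ge1$. The barycentre is fixed. So every limit point of $\Omega_t$ as $t\to\infty$ is the unit disc about the barycentre, and $\Omega_t$ converges smoothly to this disc. For large $t$ the boundary is then a radial graph $r=1+\eta_t$, with $\eta_t\to0$ in every $C^k$. Fuglede's inequality \cite{Fuglede} for such graphs states $\|\eta_t\|_{H^1}^2\le C\delta(\Omega_t)$. Interpolation gives exponential decay in every $C^k$.
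\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is \eqref{eq:coth}. Part (ii) follows from \eqref{eq:holes} and Example~\ref{ex:annulus}.

For (iii), the estimate \eqref{eq:budget} provides a regular time $t_0<4.8R$ with $\D(\Omega_{t_0})\le3/10$. By Theorem~\ref{thm:threshold}(ii), the solution starting from $\Omega_{t_0}$ is global. By Definition~\ref{def:cont}(c) and uniqueness, the flow coincides with it on $[t_0,\infty)$. Its area is $\pi R_\infty^2$ with $R_\infty\le R$. For $t\ge5R$ we have $t-t_0\ge R_\infty/5$, so Theorem~\ref{thm:threshold}(ii) gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The solution is a continued flow on $(0,T)$ with $y_0=P_0/(2\pi R)$. If $T=\infty$, we apply Theorem~\ref{thm:main}(iii). If $T<\infty$, then $\D>3/10$ at all times by Theorem~\ref{thm:threshold}(ii), and \eqref{eq:budget} gives $T<4.8R$. The bound \eqref{eq:sharp} is \eqref{eq:holes} with $m=1$.
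\end{proof}

\section{Flow with surgery}\label{sec:surgery}

The surgery is a penalised perimeter minimisation. It pays for every change of the set by a gain in perimeter, and its output lies in a compact class.

We use the regularity theory of \emph{$\Lambda$-minimisers}. These are the sets $E$ for which a compactly supported change to a set $E'$ lowers the perimeter by at most $\Lambda|E\triangle E'|$. In the plane, their boundaries are embedded $C^{1,\alpha}$ curves that satisfy uniform density estimates. Every sequence of $\Lambda$-minimisers has a subsequence that converges in $L^1_{\mathrm{loc}}$ to a $\Lambda$-minimiser, and the boundaries then converge locally as $C^1$ graphs. See \cite[Chapters 21, 26 and 28]{Maggi}.

\begin{lemma}\label{lem:surgery}
For $\eps,\Lambda,L>0$ there is $t_*>0$ with the following property. For every drop $U$ with $P(U)\le L$ there is a bounded open set $E$ with smooth boundary, possibly empty, such that
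\begin{equation}\label{eq:surg}
P(E)+\Lambda\|\varrho_\eps*(\chi_E-\chi_U)\|_{L^1}\le P(U).
\end{equation}
Each of its finitely many components $G$ satisfies $T(G)\ge t_*$ and $\delta(G)\le\delta(U)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Existence.} We minimise the left side of \eqref{eq:surg} among sets of finite measure. A minimiser $E$ exists by $BV$ compactness, the isoperimetric inequality and Fatou's lemma. Comparison with $U$ gives \eqref{eq:surg}. For every competitor $E'$, the triangle inequality gives
\begin{equation}\label{eq:min}
P(E)\le P(E')+\Lambda\|\varrho_\eps*(\chi_{E'}-\chi_E)\|_{L^1}\le P(E')+\Lambda|E\triangle E'| .
\end{equation}
So $E$ is a $\Lambda$-minimiser with finite perimeter and finite area. Hence it is bounded by finitely many disjoint closed $C^{1,\alpha}$ curves.

\textbf{Step 2: Smoothness.} We take for $E'$ the image of $E$ under the flow of a field $X\in C_c^\infty(\R^2;\R^2)$. The first inequality in \eqref{eq:min} gives
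\[
\Big|\int_{\pa E}\langle\tau,\pa_\tau X\rangle\dd\Hm\Big|\le\Lambda\,\big\|\varrho_\eps*\big(\langle X,\nu\rangle\,\Hm|_{\pa E}\big)\big\|_{L^1}.
\]
By the Hahn--Banach theorem there is $\psi\in L^\infty(\R^2)$ with $|\psi|\le\Lambda$ such that $\kappa=\varrho_\eps*\psi$ on $\pa E$ in the weak sense. So $\pa E$ is smooth, and $|\pa_\tau^k\kappa|\le C(k,\eps,\Lambda)$ for all $k$.

\textbf{Step 3: The lifespan.} Suppose that $T(G_n)\to0$ for components $G_n$ of such minimisers $E_n$. We translate so that $0\in\pa G_n$, and then $G_n\subset B_L$. Along a subsequence the boundaries $\pa E_n$ converge locally as $C^1$ graphs, and by Step 2 they converge in every $C^k$. So $G_n$ converges smoothly to a drop. This contradicts Proposition~\ref{prop:local}.

\textbf{Step 4: The deficit.} Let $E\neq\emptyset$. By \eqref{eq:frag} it suffices to show $\delta(E)\le\delta(U)$. This is clear if $|E|\ge|U|$, so let $|E|<|U|$. The choice $E'=\emptyset$ in \eqref{eq:min} and the isoperimetric inequality give $\sqrt{|E|}\ge2\sqrt\pi/\Lambda$. The $L^1$ norm in \eqref{eq:surg} is at least $|U|-|E|$. Therefore
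\[
2\sqrt{\pi|U|}-2\sqrt{\pi|E|}\le\sqrt\pi\,\frac{|U|-|E|}{\sqrt{|E|}}\le\Lambda\,(|U|-|E|)\le P(U)-P(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Let $L=P(\Omega_0)$. We choose $\Lambda$ so large that $L/\Lambda\le\eps$ and that the radius $R'$ defined by $\pi R'^2=\pi R^2+L/\Lambda$ satisfies $R'\le\min\{R+\eps,1.04R\}$.

Starting with $\Omega_0$, we treat each drop $G$ as follows. If $T(G)=\infty$, it evolves forever. Otherwise it evolves for a time in $[T(G)/2,T(G))$ that exceeds $T(G)-\eps$. The resulting drop $U$ is then replaced by the components of the set $E$ from Lemma~\ref{lem:surgery}. Every new drop lives for a time of at least $t_*/2$ and has finitely many children. So the process is defined for all times, with finitely many surgeries in each bounded time interval.

The total perimeter never increases. Summing \eqref{eq:surg} gives
\[
\sum_j\|\varrho_\eps*(\chi_{E_j}-\chi_{U_j})\|_{L^1}\le L/\Lambda\le\eps .
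\]
This proves (ii). It also shows that the total area changes by at most $L/\Lambda$. By Lemma~\ref{lem:surgery}, every line of descent is therefore a continued flow with area at most $\pi R'^2$.

Suppose that a drop undergoes surgery at a time $t\ge5R>4.8R'$. By \eqref{eq:budget}, its line of descent has $\D\le3/10$ at some regular time $t_0<t$. By Theorem~\ref{thm:threshold}(ii), the drop present at time $t_0$ has infinite lifespan and is never operated on. This is a contradiction, which proves (i). Part (iii) now follows from Theorem~\ref{thm:main}(iii).
\end{proof}

\appendix

\section{Appendix. Local theory}

Some of the references for Proposition~\ref{prop:local} assume a star-shaped reference domain or work in three dimensions. We therefore recall the standard argument, following \cite{Angenent,EP}, for an arbitrary drop $\Omega$. Let $\Gamma=\pa\Omega$ and $\alpha\in(0,1)$. Let $X_k$ be the closure of $C^\infty(\Gamma)$ in $C^{k,\alpha}(\Gamma)$, and fix $k\ge3$.

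\textbf{Step 1: The evolution equation.} Let $\gamma:\Gamma\to\R^2$ be close to the identity in $C^{k,\alpha}$. We extend it harmonically to $\Omega$ and use the extension to pull the Stokes problem back to $\Omega$. We add an unknown rigid vector field to the momentum equation and impose the three normalisation conditions. The added field turns out to be zero, because the traction has zero total force and torque.

For $\gamma=\mathrm{id}$, Korn's inequality and the Schauder theory of the traction problem show that this linear system is an isomorphism, with $(u,p)\in C^{k-1,\alpha}\times C^{k-2,\alpha}$. Its coefficients and data depend smoothly on $\gamma$, hence so does its solution. For normal graphs $\gamma=\mathrm{id}+\eta\nu$, the system \eqref{eq:main} thus becomes
\[
\pa_t\eta=\mathcal F(\eta)=\frac{\langle u_\eta,\nu_\eta\rangle}{\langle\nu,\nu_\eta\rangle},
\]
where $\mathcal F$ is smooth from a neighbourhood of $0$ in $X_k$ to $X_{k-1}$.

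\textbf{Step 2: The linearisation.} The variation of the coefficients contributes to $\mathcal F'(0)$ an operator that is bounded on $X_{k-1}$. The variation of the normal is $-(\pa_\tau\eta)\tau$. The variation of the curvature produces, to leading order, the normal traction $\pa_\tau^2\eta$. The map from normal traction to normal velocity is a pseudodifferential operator, whose principal symbol is the half-plane symbol $1/(2|\xi|)$. Hence
\[
\mathcal F'(0)=-\tfrac12|\pa_\tau|-\langle u,\tau\rangle\pa_\tau+(\text{bounded operator on }X_{k-1}).
\]
The principal symbol has real part $-|\xi|/2$. So $\mathcal F'(0)$ generates an analytic semigroup on $X_{k-1}$ with domain $X_k$, for every $\alpha$.

\textbf{Step 3: Conclusion.} The spaces $X_k$ are continuous interpolation spaces, so the linearisation has continuous maximal regularity \cite{DG}. By \cite{Angenent}, the equation generates a smooth local semiflow near $0$ in $X_k$. This gives existence, uniqueness and a common existence time for all sufficiently small initial heights.

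For smoothness at positive times, let $s$ be the arclength on $\Gamma$. By Step 1, the function $\eta(\lambda t,s+\mu t)$ solves an equation of the same type that depends smoothly on $(\lambda,\mu)$ near $(1,0)$. Differentiating in these parameters shows that $\eta$ is smooth for $t>0$. Since $k$ is arbitrary, smooth initial data give solutions that are smooth up to $t=0$. This proves Proposition~\ref{prop:local}.

\end{document}
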